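\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[table]{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{a}}
\newcommand{\hi}{\overline{a}}
\newcommand{\cM}{\mathcal{M}}

\title{Constant-Factor EFX and Nearly Pareto-Optimal\\ Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\arraystretch}{1.2}
\maketitle

\begin{abstract}
We ask whether indivisible chores can be allocated so that the outcome is both approximately envy-free up to any chore (EFX) and efficient. For additive disutilities, exact EFX allocations need not exist. Allocations that are $2$-EFX do exist, but the known constructions give no efficiency guarantee. We prove that for any number of agents with positive additive disutilities:
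\begin{itemize}[leftmargin=*]
\item Every instance has, for every $\eps\in(0,2]$, an allocation that is $(2+2/\eps)$-EFX and $(1+\eps)$-Pareto-optimal.
\item If each agent's distinct disutilities differ by a factor of at least $1+\eps$, where $\eps\le1$, then some allocation is $(4+2/\eps)$-EFX and exactly Pareto-optimal.
\item If there are $k$ types of chores, then some allocation is $8k$-EFX and exactly Pareto-optimal.
\end{itemize}
None of these factors depends on the number of agents or chores. The proofs rest on a competitive equilibrium with a cap on payments, in which every chore above the cap is paired with an agent who leaves the market.
\end{abstract}

\section{Introduction}

The two standard relaxations of envy-freeness for indivisible chores differ in which chore an agent may disregard. Envy-freeness up to one chore (EF1) lets her drop her worst chore before comparing her bundle with another. Envy-freeness up to any chore (EFX) requires the comparison to succeed whichever chore she drops. The difference matters when some chores are very large. Under EF1, an agent with an enormous chore may also carry as much other work as anybody else. Under any bounded approximation of EFX, she must be relieved of everything else, unless all other bundles look enormous to her as well.

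One would like such a guarantee to come with Pareto-optimality (PO). For EF1 this is now well understood. The existence of EF1 and PO allocations of additive chores was first shown for structured instances, among them bivalued disutilities \cite{EPS22,GMQ22} and two types of chores \cite{ALRS23}. Garg, Murhekar and Qin \cite{GMQ24} proved it for three types of agents and for two types of chores, allowing unequal entitlements. Mahara \cite{Mah} then settled the general case by a fixed-point argument, obtaining even fractional Pareto-optimality (fPO). Shah \cite{Shah} showed that computing an EF1 and fPO allocation is PPAD-complete.

For EFX, fairness alone has been the main concern. He and Tao \cite{HT} showed that EFX allocations need not exist, already with three types of chores. The best general approximation improved from $O(n^2)$ for $n$ agents \cite{ZW24} to $4$ \cite{GMQ25} and then to $2$ \cite{GM}, and the factor $3+\eps$ can be reached in polynomial time \cite{QFL,Mur}. The constant-factor results start from an efficient allocation and then exchange chores and whole bundles between agents. These exchanges ignore comparative advantage, and the certificate of efficiency is lost.

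\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}\hline
Instance & Previously & This paper \\\hline\hline
General additive & $2$-EFX, no efficiency \cite{GM} & \cellcolor{blue!25} $(2+2/\eps)$-EFX + $(1+\eps)$-PO \\\hline
$\eps$-separated & bivalued: $2$-EFX + fPO \cite{LWZ} & \cellcolor{blue!25} $(4+2/\eps)$-EFX + PO \\\hline
$k$-chore-types & $k=2$: EFX + PO \cite{TwoTypes} & \cellcolor{blue!25} $8k$-EFX + PO \\\hline
\end{tabular}
\caption{Approximate EFX together with efficiency, for any number of agents with positive additive disutilities. The shaded entries are \cref{thm:general,thm:separated,thm:types}.}\label{tab:results}
\end{table}

Some conflict between the two goals is real. No approximation of EFX is compatible with fPO (\cref{ex:fpo} in the appendix), so competitive equilibria alone cannot do the job. Exact EFX is incompatible with PO even for positive bivalued disutilities \cite{HT}. Positive results for arbitrarily many agents have been confined to narrow classes, such as binary disutilities \cite{TWYZ}, disutilities drawn from two common values \cite{GMQ25,LWZ}, and two types of chores \cite{TwoTypes}; see \cref{tab:results}. For goods, Mahabadi, Ramakrishnan and Tarnawski \cite{MRT} ask whether some constant approximation of EFX is always compatible with PO. We study this question for chores.

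\subsection{Our Contributions}

We show that a constant approximation of EFX is compatible with efficiency arbitrarily close to optimal. For every number of agents with positive additive disutilities, we prove the existence of an allocation that is
\begin{itemize}[leftmargin=*]
\item $(2+2/\eps)$-EFX and $(1+\eps)$-PO in every instance (\cref{thm:general}). This allocation is exactly PO after some disutilities are multiplied by $1+\eps$.
\item $(4+2/\eps)$-EFX and exactly PO in every \emph{$\eps$-separated} instance (\cref{thm:separated}). This class contains all instances whose disutilities are powers of $1+\eps$.
\item $8k$-EFX and exactly PO in every instance with $k$ types of chores (\cref{thm:types}).
\end{itemize}
All of these allocations are also $2$-EF1.

\paragraph{Significance.} To our knowledge, \cref{thm:general} is the first result for general additive chores that combines a constant EFX factor with a constant efficiency factor. The closest earlier trade-off is due to Shah \cite{Shah}, who computes allocations that are $(1+2/\eps)$-EF1 and $(1+\eps)$-fPO. Approximate EF1 places no bound on the EFX factor, and the exchanges that enforce one are exactly what destroys efficiency. \cref{thm:separated} takes exact PO with a constant EFX factor from two common values to arbitrarily many values. For example, it gives $6$-EFX and PO when disutilities are powers of two, and when every agent has two values of her own. \cref{thm:types} covers every fixed number of chore types, although exact EFX fails from three types on.

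We do not settle whether an absolute constant is compatible with \emph{exact} PO in every instance. Our results concern existence, and they assume equal entitlements.

\paragraph{Techniques.} We fix a cap $\theta$ and look for a market in which chores that pay more than $\theta$ are \emph{reserved}. For each reserved chore one agent becomes \emph{inactive}: she leaves the market and does one reserved chore and nothing else. Inactive agents satisfy EFX automatically. Active agents divide the other chores competitively, and each earns less than $\theta+2$. An active agent therefore cannot take on a chore that pays $\theta+2$ or more without becoming worse off. This barrier, which exists only because chores are indivisible, protects the inefficient position of the inactive agents.

The difficulty is circular. Removing agents changes the payments, which changes the number of reserved chores, and the change caused by one agent can be arbitrarily large. We remove agents continuously and in a fixed order, so that a fixed point has at most one agent who is partly removed. A dichotomy then disposes of her. Either her remaining bundle is costly to all other active agents, and she stays, or they can absorb it cheaply, and she leaves.

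Several ingredients come from earlier work. Fixed points over agent weights were used for chores by Mahara \cite{Mah}, and earning-restricted equilibria \cite{GMQ25} also treat expensive chores separately. We round by the sorted slots of Shmoys and Tardos \cite{ST93}, which were adapted to chores in \cite{QFL}. Reassigning expensive chores by a matching of minimum product and using its dual variables appears in \cite{GMQ25,Shah}. Shah \cite{Shah} also certifies approximate PO by a chore that nobody can afford to take.

\section{Preliminaries}\label{sec:prelim}

An instance has a set $N=[n]$ of agents and a set $M$ of $m$ chores. Agent $i$ has disutility $d_i(j)>0$ for chore $j$, and $d_i(S)=\sum_{j\in S}d_i(j)$. An allocation $\x=(\x_1,\dots,\x_n)$ partitions $M$ into bundles. We write $u^+=\max\{u,0\}$. An instance is
\begin{itemize}[leftmargin=*]
\item \emph{$\eps$-separated}, for $\eps\in(0,1]$, if for every agent $i$ and all chores $j,j'$,
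\[
d_i(j')>d_i(j)>\tfrac1\eps\min_{g\in M}d_i(g)\quad\Longrightarrow\quad d_i(j')\ge(1+\eps)\,d_i(j).
\]
Thus distinct disutilities are a factor $1+\eps$ apart, except possibly the smallest ones. If each agent has at most two distinct disutilities, the instance is $1$-separated.
\item a \emph{$k$-chore-type} instance if $M$ splits into $k$ sets such that every $d_i$ is constant on each set.
\end{itemize}

\paragraph{Fairness and efficiency notions.} For $\lambda,\beta\ge1$, an allocation $\x$ is
\begin{enumerate}[leftmargin=*]
\item $\lambda$-EFX if $d_i(\x_i\setminus j)\le\lambda\,d_i(\x_h)$ for all agents $i,h$ and all $j\in\x_i$;
\item $\lambda$-EF1 if for all agents $i,h$ with $\x_i\ne\emptyset$ this inequality holds for some $j\in\x_i$;
\item $\beta$-PO if no allocation $\y$ has $\beta\,d_i(\y_i)\le d_i(\x_i)$ for all $i$, with one inequality strict.
\end{enumerate}
PO means $1$-PO. The stronger notion fPO also rules out fractional allocations $\y$.

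\paragraph{Capped equilibrium.} Let $A\subseteq N$ be a set of \emph{active} agents, each with a number $\alpha_i>0$. We define \emph{scaled disutilities} and \emph{payments} by
\[
c_i(j)=d_i(j)/\alpha_i\quad(i\in A),\qquad p_j=\min_{i\in A}c_i(j).
\]
Chore $j$ is \emph{minimum pain-per-buck} (MPB) for $i\in A$ if $c_i(j)=p_j$. We write $\p(S)=\sum_{j\in S}p_j$ and $\p_{-1}(S)=\p(S)-\max_{j\in S}p_j$, with $\p_{-1}(\emptyset)=0$.

\begin{definition}\label{def:eq}
For $\theta\ge1$, a \emph{$\theta$-capped equilibrium} consists of a nonempty set $A$ of active agents with numbers $\alpha_i>0$, a set $P$ of $n-|A|$ \emph{reserved} chores, and a partition $(\x_i)_{i\in A}$ of $M\setminus P$ into nonempty bundles, such that:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item every chore in $\x_i$ is MPB for $i$;
\item $p_j\ge\theta$ for $j\in P$, and $p_j\le\theta$ for $j\notin P$;
\item $\p_{-1}(\x_i)<2$ for all $i\in A$;
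\item $c_h(\x_i)\ge1$ for all distinct $h,i\in A$.
\end{enumerate}
\end{definition}

Inactive agents have no influence on the payments. The next two lemmas give the conditions by which we will certify fairness and efficiency.

\begin{lemma}\label{lem:fair}
Let $\x$ be an allocation in which every agent outside $A$ has at most one chore. Suppose every $i\in A$ has $c_i(\x_i)\le\lambda$, has $c_i(\x_i\setminus j)\le2$ for some $j\in\x_i$, and has $c_i(\x_h)\ge1$ for all $h\in N\setminus\{i\}$. Then $\x$ is $\lambda$-EFX and $2$-EF1.
\end{lemma}
\begin{proof}
An agent with at most one chore meets both conditions. For $i\in A$, they follow from the hypotheses after multiplying by $\alpha_i$.
\end{proof}

For efficiency we set aside a set $H$ of large chores. They go one each to the inactive agents $I=N\setminus A$ and to a set $Q\subseteq A$ of \emph{holders}, so $|H|=|I|+|Q|$. Each holder $i$ comes with a set $R_i\subseteq H$. A bijection $\sigma:I\cup Q\to H$ is \emph{admissible} if $\sigma(i)\in R_i$ for all $i\in Q$. Given a partition $(\y_i)_{i\in A}$ of $M\setminus H$, let $\x^\sigma$ be the allocation that gives $\{\sigma(\ell)\}$ to $\ell\in I$, gives $\y_i\cup\{\sigma(i)\}$ to $i\in Q$, and gives $\y_i$ to $i\in A\setminus Q$.

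\begin{lemma}\label{lem:barrier}
Suppose that an admissible bijection exists, that every chore in $\y_i$ is MPB for $i$, and that:
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*]
\item $c_i(\y_i)<c_i(j)$ for all $i\in A\setminus Q$ and $j\in H$;
\item $c_i(\y_i)+c_i(g)<c_i(S)$ for all $i\in Q$, all $g\in R_i$, and all nonempty $S\subseteq H$ other than the single chores of $R_i$.
\end{enumerate}
Then $\x^\sigma$ is PO for some admissible $\sigma$.
\end{lemma}
\begin{proof}
Choose an admissible $\sigma$ that minimizes $\sum_{\ell\in I}\log d_\ell(\sigma(\ell))$ and, subject to this, minimizes $\sum_{i\in Q}c_i(\sigma(i))$. It is a minimum-weight perfect matching when edge $(\ell,j)$ has weight $\log d_\ell(j)$ for $\ell\in I$, and edge $(i,j)$ has weight $0$ for $i\in Q$ and $j\in R_i$. By linear programming duality there are potentials $u_i,v_j$ such that $u_i+v_j$ is at most the weight of each edge $(i,j)$, with equality on $\sigma$. Put $q_j=\exp(v_j)>0$ and $\gamma_\ell=\exp(-u_\ell)>0$. Then
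\begin{align*}
q_j&\le\gamma_\ell\, d_\ell(j) &&\text{for $\ell\in I$ and $j\in H$, with equality if $j=\sigma(\ell)$},\\
q_j&\le q_{\sigma(i)} &&\text{for $i\in Q$ and $j\in R_i$}.
\end{align*}

Let $\z$ be an allocation with $d_i(\z_i)\le d_i(\x^\sigma_i)$ for all $i\in N$. By (B1), no agent of $A\setminus Q$ has a chore of $H$ in $\z$. By (B2), each holder $i$ has at most one, and it lies in $R_i$. Hence
\[
q(H)=\sum_{i\in Q\cup I}q(\z_i\cap H)
\le\sum_{i\in Q}q_{\sigma(i)}+\sum_{\ell\in I}\gamma_\ell\, d_\ell(\z_\ell)
\le\sum_{i\in Q}q_{\sigma(i)}+\sum_{\ell\in I}\gamma_\ell\, d_\ell(\sigma(\ell))=q(H),
\]
and equality holds term by term. So every holder has exactly one chore of $H$. Since disutilities are positive, every $\ell\in I$ has $\z_\ell\subseteq H$ and $d_\ell(\z_\ell)=d_\ell(\sigma(\ell))>0$. Counting the chores of $H$ shows that each $\z_\ell$ is a single chore.

Thus $\z$ induces an admissible bijection $\sigma'$ with the same first objective as $\sigma$, and $\z$ gives all of $M\setminus H$ to active agents. By the choice of $\sigma$ and the MPB condition,
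\[
\sum_{i\in A}c_i(\z_i)\ge\sum_{i\in Q}c_i(\sigma'(i))+\p(M\setminus H)\ge\sum_{i\in Q}c_i(\sigma(i))+\p(M\setminus H)=\sum_{i\in A}c_i(\x^\sigma_i).
\]
Therefore no agent is strictly better off in $\z$.
\end{proof}

If $m<n$, apply \cref{lem:barrier} to the first $m$ agents with $A=\emptyset$ and $H=M$, and give the other agents nothing. These other agents stay empty-handed in any Pareto improvement, so the allocation is PO. It is also EFX. \emph{From now on we assume $m\ge n$.}

\section{Existence of Capped Equilibria}\label{sec:existence}

All our results are derived from the following theorem.

\begin{theorem}\label{thm:eq}
For every $\theta\ge1$, every instance with $m\ge n$ has a $\theta$-capped equilibrium.
\end{theorem}

\subsection{Market Description}

We first allow fractions. Index the reserve by $0$. A fractional assignment is a nonnegative matrix $x=(x_{ij})$, with $0\le i\le n$ and $j\in M$, whose columns sum to $1$. Its \emph{reserved mass} is $z=\sum_jx_{0j}$.

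\paragraph{Payments.} Let $\Delta=\{\tau\in\mathbb R^n_{\ge0}:\sum_i\tau_i=1\}$. A vector $\tau\in\Delta$ and a scale $t\ge0$ determine the payments
\[
p_j=\frac{t}{\max_{i\in N}\tau_i/d_i(j)},
\]
which are continuous in $(\tau,t)$. For $t>0$ these are the payments of \cref{sec:prelim}, with $A=\{i:\tau_i>0\}$ and $\alpha_i=\tau_i/t$. We call $x$ \emph{supported} if
\begin{itemize}[leftmargin=*]
\item for $i\in N$, $x_{ij}>0$ implies that $i$ attains the maximum above and $p_j\le\theta$;
\item $x_{0j}>0$ implies $p_j\ge\theta$.
\end{itemize}
In a supported assignment, an agent with $\tau_i=0$ receives nothing.

\paragraph{Earning requirements.} Agents leave in the order $n,n-1,\dots$ as the reserved mass grows. The requirement of agent $i$ is
\[
e_i(z)=\max\bigl\{-1,\ \min\{1,\ 2(n-i-z)+1\}\bigr\}.
\]
It equals $1$ for $z\le n-i$, equals $-1$ for $z\ge n-i+1$, and is linear in between. A negative requirement will force $\tau_i=0$.

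\paragraph{Rounded earnings.} We measure earnings in a way that survives rounding. For $q>0$, let $\mu_i(q)=\sum_{j:\,p_j\ge q}x_{ij}$, and put
\[
\lo_i=\int_0^\infty\bigl(\lceil\mu_i(q)\rceil-1\bigr)^+\,dq,\qquad
\hi_i=\int_0^\infty\lfloor\mu_i(q)\rfloor\,dq .
\]
We have $0\le\lo_i\le\hi_i$. If agent $i$ has an integral bundle $S$, then $\lo_i=\p_{-1}(S)$ and $\hi_i=\p(S)$.

\subsection{Analysis: Overview}

The first step is a fractional equilibrium.

\begin{lemma}\label{lem:fixed}
There are $\tau\in\Delta$, $t>0$ and a supported assignment $x$ with reserved mass $z<n$ such that, for every agent $i$, we have $\lo_i\le e_i(z)^+\le\hi_i$, and $\tau_i=0$ if $e_i(z)<0$.
\end{lemma}

To round $x$, we pour the fractions $x_{ij}$ of each $i\in\{0,\dots,n\}$ into \emph{slots} of capacity $1$. We take the chores in non-increasing order of payment and fill each slot before opening the next. All slots of $i$ are \emph{full}, except possibly the last. Let $G$ be the bipartite graph that joins a chore to each slot containing a positive amount of it.

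\begin{lemma}\label{lem:slots}
Consider a matching in $G$ that covers all full slots of an agent $i$, and let $S$ be the set of chores matched to her slots. Then $\p(S)\ge\hi_i$ and $\p_{-1}(S)\le\lo_i$.
\end{lemma}

These lemmas take care of every agent whose requirement is $1$ or $-1$. At most one agent remains. For her we use the Mendelsohn--Dulmage theorem \cite{MD58}: if one matching in a bipartite graph covers a set $U$ of left vertices and another covers a set $V$ of right vertices, then some matching covers $U\cup V$.

\subsection{Analysis: Proofs}

\begin{proof}[Proof of \cref{lem:fixed}]
Let $d_{\min}$ and $d_{\max}$ be the smallest and largest disutilities of single chores. Then $t\,d_{\min}\le p_j\le t\,n\,d_{\max}$. Fix $T>\theta/d_{\min}$ and $B=mTn\,d_{\max}$. Define the total requirement
\[
E(z)=e_1(z)+\sum_{i\ge2}e_i(z)^+ ,
\]
in which the term of agent $1$ is not truncated.

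Consider the compact convex set of tuples $(\tau,t,x,a)$, where $\tau\in\Delta$, $t\in[0,T]$, $x$ is a fractional assignment and $a\in[0,B]^n$. Map such a tuple to the set of all $(\tau',t',x',a')$ in which
\begin{enumerate}[label=(\roman*)]
\item $\tau'$ maximizes $\sum_i\tau'_i\,(e_i(z)-a_i)$ over $\Delta$;
\item $t'$ minimizes $t'\cdot\bigl(\sum_ia_i-E(z)\bigr)$ over $[0,T]$;
\item $x'$ is supported with respect to $(\tau,t)$;
\item $a'_i\in[\lo_i,\hi_i]$ for each $i$, where the endpoints are computed from $(\tau,t,x)$.
\end{enumerate}
These sets are nonempty and convex, and they lie in the domain because $\hi_i\le\p(M)\le B$. Conditions (i)--(iii) have closed graphs. For (iv), take a convergent sequence of tuples. Then $\mu_i(q)$ converges for every $q$ that is not one of the limiting payments. The function $\lfloor\cdot\rfloor$ is upper semicontinuous, the function $(\lceil\cdot\rceil-1)^+$ is lower semicontinuous, and the integrands are uniformly bounded and vanish for $q>B$. By Fatou's lemma, $\hi_i$ is upper semicontinuous and $\lo_i$ is lower semicontinuous. So (iv) has a closed graph too, and Kakutani's theorem gives a fixed point $(\tau,t,x,a)$.

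\emph{The scale.} If $t=0$, all payments vanish, so $z=0$, $a=0$ and $\sum_ia_i-E(z)=-n$. Then (ii) gives $t=T$, a contradiction. If $t=T$, all payments exceed $\theta$, so $z=m\ge n$, $a=0$ and $\sum_ia_i-E(z)=1$. Then (ii) gives $t=0$, again a contradiction. Hence $0<t<T$, and (ii) forces $\sum_ia_i=E(z)$.

We claim that $e_1(z)\ge0$. This is clear if $z\le n-1$. Otherwise $e_i(z)=-1$ for all $i\ge2$, and so $e_1(z)=E(z)=\sum_ia_i\ge0$. It follows that $z<n$ and
\begin{equation}\label{eq:sum}
\sum_{i\in N}\bigl(e_i(z)^+-a_i\bigr)=0 .
\end{equation}

\emph{The earnings.} Let $D=\max_i(e_i(z)-a_i)$. By (i), every agent with $\tau_i>0$ attains this maximum. Every agent with $\tau_i=0$ has $a_i=0$. If $D>0$, then all terms of \eqref{eq:sum} are nonnegative and some term is positive, which is impossible. So $D\le0$. Since $a_i\ge0$, all terms of \eqref{eq:sum} are then nonpositive, and therefore $a_i=e_i(z)^+$ for all $i$. In particular $a_1=e_1(z)$, so $D=0$. An agent with $e_i(z)<0$ does not attain this maximum, and hence has $\tau_i=0$.
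\end{proof}

\begin{proof}[Proof of \cref{lem:slots}]
Fix $q>0$, and let $\nu(q)$ be the number of chores in $S$ with payment at least $q$. The first $\lfloor\mu_i(q)\rfloor$ slots of $i$ are full and contain only such chores. No such chore appears after her first $\lceil\mu_i(q)\rceil$ slots. Hence $\lfloor\mu_i(q)\rfloor\le\nu(q)\le\lceil\mu_i(q)\rceil$. The lemma follows because $\p(S)=\int_0^\infty\nu(q)\,dq$ and $\p_{-1}(S)=\int_0^\infty(\nu(q)-1)^+\,dq$.
\end{proof}

\begin{proof}[Proof of \cref{thm:eq}]
Take $\tau,t,x,z$ from \cref{lem:fixed}. Put $r=\lfloor z\rfloor$ and $s=n-r\ge1$. An agent $i>s$ has $e_i(z)=-1$, so she has $\tau_i=0$ and no slots. An agent $i<s$ has $\lo_i\le1\le\hi_i$, and in particular $\tau_i>0$. Agent $s$ has $\lo_s\le1$, and she has $\hi_s\ge1$ if $z=r$. Let $\alpha_i=\tau_i/t$ whenever $\tau_i>0$.

The poured amounts form a fractional matching in $G$ that saturates all chores and all full slots. The bipartite matching polytope is integral, so this fractional matching is a convex combination of matchings, each of which covers all chores and all full slots. The reserve has $r$ full slots, and one partly filled slot if $z>r$. Hence one of these matchings, $\cM$, reserves exactly $r$ chores. If $z>r$, then another one, $\cM'$, covers all $r+1$ slots of the reserve.

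Let $S$ be the set of chores that $\cM$ gives to agent $s$. If $s\ge2$, let $p'_j=\min_{i<s}c_i(j)\ge p_j$ be the payment of chore $j$ in the absence of agent $s$.

\paragraph{Case 1.} Suppose $s=1$ or $\p'(S)\ge1$. Then $S\ne\emptyset$; for $s=1$ this is because $m>r$. So $\tau_s>0$. Take $A=[s]$, and read $P$ and the bundles off $\cM$. Then $|P|=r=n-|A|$, and the payments defined by $A$ are $\p$. Conditions (E1) and (E2) hold because $x$ is supported. By \cref{lem:slots}, $\p_{-1}(\x_i)\le1$ for all $i\le s$, and $\p(\x_i)\ge1$ for all $i<s$. This gives (E3), and it gives (E4) for the bundles of agents $i<s$. For the bundle of agent $s$, we have $c_h(S)\ge\p'(S)\ge1$ for all $h<s$.

\paragraph{Case 2.} Suppose $s\ge2$ and $\p'(S)<1$. Then $z>r$, since otherwise \cref{lem:slots} would give $\p'(S)\ge\p(S)\ge\hi_s\ge1$. Delete the slots of agent $s$ from $G$. What remains of $\cM$ covers the chores in $M\setminus S$. What remains of $\cM'$ covers the $r+1$ slots of the reserve and the full slots of all agents $i<s$. By the Mendelsohn--Dulmage theorem, a single matching $\cM''$ covers all of these chores and slots.

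Take $A=[s-1]$, whose payments are $\p'$. Let $P$ be the $r+1=n-|A|$ chores that $\cM''$ reserves, and let $U_i$ be the set it gives to $i\in A$. The unmatched chores lie in $S$. Give each of them to an agent of $A$ for whom it is MPB under $\p'$, and call the resulting bundles $\x_i$.

For $j\in U_i$ we have $c_i(j)=p_j=p'_j\le\theta$. An unmatched chore has $p'_j<1\le\theta$, and a reserved chore has $p'_j\ge p_j\ge\theta$. This proves (E1) and (E2). By \cref{lem:slots},
\[
\p'_{-1}(\x_i)\le\p_{-1}(U_i)+\p'(S)<2\qquad\text{and}\qquad\p'(\x_i)\ge\p(U_i)\ge1,
\]
which proves (E3) and (E4).
\end{proof}

\section{Approximate EFX and PO in General Instances}

In a capped equilibrium, an active agent falls short of the barrier (B1) by at most the factor $(\theta+2)/\theta$. This gives our general guarantee.

\begin{theorem}\label{thm:general}
For every instance and every $\eps\in(0,2]$, there is an allocation that is $(2+2/\eps)$-EFX, $2$-EF1 and $(1+\eps)$-PO. Moreover, it is exactly PO for additive disutilities $d'_i$ that satisfy $d_i(j)\le d'_i(j)\le(1+\eps)\,d_i(j)$ for all $i,j$.
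\end{theorem}
\begin{proof}
Take a $\theta$-capped equilibrium with $\theta=2/\eps\ge1$. By (E1)--(E3), every active agent has
\begin{equation}\label{eq:load}
c_i(\x_i)=\p(\x_i)<\theta+2=(1+\eps)\,\theta .
\end{equation}
Obtain $d'$ from $d$ by multiplying every agent's disutility for every reserved chore by $1+\eps$. Apply \cref{lem:barrier} to $d'$, with the same numbers $\alpha_i$, and with $H=P$, $Q=\emptyset$ and $\y_i=\x_i$. The chores outside $P$ are unchanged, so the MPB condition holds. A reserved chore now has scaled disutility at least $(1+\eps)\theta$ for every active agent, so \eqref{eq:load} gives (B1). We obtain an allocation $\x^\sigma$ that is PO for $d'$.

Suppose $(1+\eps)\,d_i(\z_i)\le d_i(\x^\sigma_i)$ for all $i$, with one inequality strict. Then
\[
d'_i(\z_i)\le(1+\eps)\,d_i(\z_i)\le d_i(\x^\sigma_i)\le d'_i(\x^\sigma_i)
\]
for all $i$, again with one inequality strict. This is impossible, so $\x^\sigma$ is $(1+\eps)$-PO for $d$.

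For fairness we use the original disutilities. An active agent has scaled disutility at least $1$ for every other active bundle by (E4), and at least $\theta\ge1$ for every reserved chore by (E2). By \eqref{eq:load} and (E3), \cref{lem:fair} applies with $\lambda=\theta+2$.
\end{proof}

\section{Exact PO for Separated and Few-Chore-Types Instances}

A capped equilibrium alone does not give exact PO. An active agent with a chore close to the cap may be willing to exchange her whole bundle for a reserved chore (\cref{ex:trade}). We now make such agents holders and let \cref{lem:barrier} redistribute their large chores together with the reserved ones.

\begin{theorem}\label{thm:separated}
Every $\eps$-separated instance has an allocation that is $(4+2/\eps)$-EFX, $2$-EF1 and PO.
\end{theorem}

\begin{theorem}\label{thm:types}
Every $k$-chore-type instance has an allocation that is $8k$-EFX, $2$-EF1 and PO.
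\end{theorem}

Both proofs use the same construction. Given a $\theta$-capped equilibrium and a number $w\in[2,\theta]$, put
\[
H=\{j:p_j\ge w\},\qquad Q=\{i\in A:\x_i\cap H\ne\emptyset\},\qquad\y_i=\x_i\setminus H .
\]
By (E2), $P\subseteq H$. By (E3), each holder $i$ has exactly one chore of $H$, and $c_i(\y_i)<2$. Hence $|H|=|I|+|Q|$. We will choose numbers $w_i\ge\theta$ and set
\[
R_i=\{j\in H:c_i(j)\le w_i\}.
\]
By (E1) and (E2), the chore that holder $i$ has in the equilibrium lies in $R_i$, so an admissible bijection exists.

For every admissible $\sigma$, each bundle of $\x^\sigma$ either contains a chore of $H$ or is the unchanged bundle of an agent in $A\setminus Q$. So every active agent has scaled disutility at least $1$ for every other bundle. She also has scaled disutility less than $2$ for her own bundle after removing a suitable chore. Her whole bundle has scaled disutility less than $w_i+2$ if she is a holder, and less than $\theta+2$ otherwise. By \cref{lem:fair}, $\x^\sigma$ is $2$-EF1, and it is $\lambda$-EFX whenever $\lambda\ge\theta+2$ and $\lambda\ge w_i+2$ for all $i\in Q$. It remains to choose the parameters so that (B1) and (B2) hold.

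\begin{proof}[Proof of \cref{thm:separated}]
Let $\theta=2+2/\eps$, let $w=\theta$, and let $w_i=\theta$ for all holders. We use the following consequence of separation.
\begin{quote}
$(*)$ Suppose active agent $i$ has some chore of scaled disutility less than $2$. If $c_i(j')>c_i(j)\ge2/\eps$, then $c_i(j')\ge(1+\eps)\,c_i(j)\ge c_i(j)+2$.
\end{quote}

For (B1), let $i\in A\setminus Q$ and $j'\in H$. Let $j$ be the highest-paying chore in $\x_i$, so that $c_i(j)<\theta\le c_i(j')$. If $\x_i=\{j\}$, we are done. Otherwise (E3) shows that $i$ has a chore of scaled disutility less than $2$, and that $c_i(\x_i)<c_i(j)+2$. If $c_i(j)\le\theta-2$, then $c_i(j)+2\le\theta\le c_i(j')$. If $c_i(j)>\theta-2=2/\eps$, then $c_i(j)+2\le c_i(j')$ by $(*)$. In both cases $c_i(\x_i)<c_i(j')$.

For (B2), let $i\in Q$ and $g\in R_i$. Then $c_i(g)=\theta$, and so $c_i(\y_i)+c_i(g)<\theta+2$. Any two chores of $H$ have total scaled disutility at least $2\theta\ge\theta+2$. Now let $j'\in H\setminus R_i$, so that $c_i(j')>\theta$. If $\y_i=\emptyset$, then $c_i(\y_i)+c_i(g)=\theta<c_i(j')$. Otherwise $(*)$ gives $c_i(j')\ge\theta+2$.

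By \cref{lem:barrier}, some $\x^\sigma$ is PO. It is $\lambda$-EFX for $\lambda=\theta+2=4+2/\eps$.
\end{proof}

\begin{proof}[Proof of \cref{thm:types}]
Let $\theta=6k$. Chores of the same type have the same payment, so there are at most $k$ distinct payments. One of the $k+1$ disjoint open intervals $(\theta-2u-2,\,\theta-2u)$, for $u=0,\dots,k$, therefore contains no payment. Let $w\in[4k,\theta]$ be its right endpoint.

The scaled disutilities of a holder $i$ take at most $k$ values. One of them is at most $\theta$, namely that of her own chore in $H$. So one of the $k$ disjoint open intervals $(\theta+2u,\,\theta+2u+2)$, for $u=0,\dots,k-1$, contains none of these values. Let $w_i\in[\theta,\,8k-2]$ be its left endpoint.

If $i\in A\setminus Q$, then every chore in $\x_i$ pays at most $w-2$. By (E3), $c_i(\x_i)<w\le c_i(j)$ for all $j\in H$, which is (B1). If $i\in Q$ and $g\in R_i$, then $c_i(\y_i)+c_i(g)<w_i+2\le8k$. A chore of $H\setminus R_i$ has scaled disutility at least $w_i+2$ for $i$, and any two chores of $H$ have total scaled disutility at least $2w\ge8k$. This is (B2).

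By \cref{lem:barrier}, some $\x^\sigma$ is PO. It is $8k$-EFX because $\theta+2\le8k$ and $w_i+2\le8k$ for all $i\in Q$.
\end{proof}

\section{Discussion}

We have shown that a constant approximation of EFX for additive chores can be combined with Pareto-optimality up to any fixed precision, and with exact Pareto-optimality when the disutilities lie on a geometric grid or the chores have few types. The main question left open is whether one absolute constant works with exact PO in every instance. Our argument fails when many large chores have distinct but closely spaced disutilities, since a chain of small exchanges can then cross any cap.

Two further questions concern entitlements and computation. If entitlements differ by a factor of at most $\omega$, then a $\lambda$-EFX allocation is $\lambda\omega$-EFX in the weighted sense, so our theorems carry over with this loss. Removing the dependence on $\omega$ needs a new idea, because an agent with a large entitlement can afford chores that are reserved for the sake of agents with small ones. Finally, our proof uses Kakutani's theorem, and we do not know whether a capped equilibrium can be found in polynomial time.

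\appendix
\section{Examples}

\begin{example}\label{ex:fpo}
No approximation of EFX is compatible with fPO, or with PO when zero disutilities are allowed. This is the chores version of an example of Plaut and Roughgarden \cite{PR20}. Fix $\lambda\ge1$, $K>2\lambda$ and $0\le\eta<1$.
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 & $j_1$ & $j_2$ & $j_3$\\\hline
agent $1$ & $\eta$ & $1$ & $K$\\\hline
agent $2$ & $1$ & $\eta$ & $K$\\\hline
\end{tabular}
\end{center}
In a $\lambda$-EFX allocation, the owner of $j_3$ has nothing else. By symmetry, suppose that this is agent $1$. Move $j_1$ to her, and move a fraction $\eta/K$ of $j_3$ to agent $2$. Agent $1$ is indifferent, and the disutility of agent $2$ falls from $1+\eta$ to $2\eta$. For $\eta=0$ this improvement is integral. For $\eta=1/2$ and $K$ a power of two, the instance is $1$-separated and has three chore types. So PO cannot be replaced by fPO in \cref{thm:separated,thm:types}.
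\end{example}

\begin{example}\label{ex:trade}
The conditions of \cref{def:eq} do not imply exact PO. Fix $\theta\ge1$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $j_1$ & $j_2$ & $j_3$ & $j_4$\\\hline
agents $1,2$ & $1$ & $1$ & $\theta$ & $\theta+1/2$\\\hline
agent $3$ & $1$ & $1$ & $1$ & $10$\\\hline
\end{tabular}
\end{center}
Take $A=\{1,2\}$, $\alpha_1=\alpha_2=1$, $\x_1=\{j_1,j_3\}$, $\x_2=\{j_2\}$ and $P=\{j_4\}$. This is a $\theta$-capped equilibrium. Once $j_4$ is given to agent $3$, agents $1$ and $3$ both gain by exchanging their bundles.
\end{example}

\end{document}
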